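\documentstyle[pre,aps,amsfonts]{revtex}
\begin{document}

\title{Shapiro steps that do not close in ac-driven Josephson junctions
with capacitance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that capacitance keeps Shapiro steps open in two regimes. Above an
absolute threshold of the driving frequency $\Omega$, no integer step closes
at any damping or amplitude. Its width is given by a two-harmonic formula with
relative error $O(\Omega^{-2})$, uniformly in damping, amplitude and step
number. At small capacitance, for any frequency and any nonconstant
trigonometric polynomial drive, every fractional step and every constriction
of the overdamped junction opens at first order. It follows that a given drive
opens all rational steps for all but countably many capacitances.
\end{abstract}

An alternating current can lock the phase of a Josephson junction, and the
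current-voltage curve then shows constant-voltage Shapiro steps
\cite{Shapiro,Kautz}. The standard model is the damped and driven pendulum. In
the lowest approximation the $k$th step has width $2|J_k(\Gamma)|$, where
$\Gamma$ is a normalized amplitude, so the step closes at a sequence of
amplitudes. Without capacitance the closing is exact. The return map is then a
M\"obius transformation, there are no fractional steps \cite{Quant}, and the
integer steps shrink to points, called constrictions, which have been studied
in detail \cite{Constr}. For a junction with capacitance, Rasmussen,
Zharnitsky, Mitkov and Gr{\o}nbech-Jensen \cite{RZMG} obtained a
$\pi$-periodic effective potential by high-frequency averaging. They predicted
that it keeps the steps open at the zeros of $J_k$, and confirmed this by
simulation at the first zero for $k=0,1,2$. Their coefficient is a sum of
Bessel products of both signs. They did not show that it is nonzero in general,
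or that it dominates the neglected terms.

The closest results on fractional steps concern special drives. Azbel and Bak
\cite{AB} treated a pulse train to first order in the capacitance. Tsarev and
Fominov \cite{TF} showed, by an expansion in the ac amplitude, that a small
second harmonic in the current-phase relation produces all fractional steps.
Glutsyuk and Rybnikov \cite{GR} proved that, for a nonsinusoidal analytic
relation, some analytic drive produces all of them. In mathematics the collapse
of a locking range is known as the degeneracy problem for the forced pendulum
\cite{Mawhin,OT}. The genericity results available there do not decide the
question for a given drive. In this paper we prove the prediction of
Ref.~\cite{RZMG} for all zeros, step numbers and dampings, with one frequency
threshold. We then show that the same $\pi$-periodic mechanism opens every
rational step at small capacitance, with no restriction on the frequency or
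the amplitude.

The junction is described by
\begin{equation}
\ddot\phi+\alpha\dot\phi+\sin\phi=\eta+f(\Omega t),
\label{pend}
\end{equation}
where $\alpha\ge0$ is the damping, $\eta$ is the dc current, and $f$ has period
$2\pi$ and mean zero. For $p/q$ in lowest terms, a solution is {\em locked} if
$\phi(t+2\pi q/\Omega)=\phi(t)+2\pi p$. The width $\Delta\eta_{p/q}$ is the
measure of the set of $\eta$ for which a locked solution exists. We write
$\langle\cdot\rangle$ for the mean over a period and
${\rm osc}=\max-\min$.

We begin with $f(\tau)=\varepsilon\sin\tau$, $\varepsilon>0$, and an integer
step $k$. The symmetry $\phi\to-\phi$, $\eta\to-\eta$, $t\to t+\pi/\Omega$
allows us to take $k\ge0$. Put
\[
\lambda=\Omega^{-2},\quad a=\frac{\alpha}{\Omega},\quad
\Gamma=\frac{\varepsilon}{\Omega\sqrt{\Omega^2+\alpha^2}},\quad
\tau=\Omega t+\arctan a,\quad F(\tau)=k\tau-\Gamma\sin\tau .
\]
As in Ref.~\cite{RZMG}, we remove the linear response. A locked solution has
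the form $\phi=\chi+u$, where $\chi=\Theta+F$, $\Theta$ is a constant, and $u$
is periodic with mean zero. Define $K1=0$ and
$Ke^{in\tau}=e^{in\tau}/(n^2-ian)$ for $n\ne0$. Then Eq.~(\ref{pend}) is
equivalent to
\begin{equation}
u=\lambda K\sin(\chi+u),\qquad
\eta-\alpha k\Omega=B(\Theta):=\langle\sin(\chi+u)\rangle .
\label{LS}
\end{equation}
For $\lambda<1$ the first equation is a contraction in $L^2$, so it has exactly
one real solution for each $\Theta$. Hence $\Delta\eta_k={\rm osc}\,B$ exactly.
Since $e^{iF}=\sum_nJ_{k-n}(\Gamma)e^{in\tau}$, the first two orders of $B$ are
\begin{equation}
\langle\sin\chi\rangle+\lambda\langle\cos\chi\,K\sin\chi\rangle
={\rm const}+G_1\sin\Theta+G_2\sin2\Theta,
\label{two}
\end{equation}
where
\begin{equation}
G_1=J_k(\Gamma),\qquad
G_2=\sum_{n\ge1}\frac{J_{k+n}(\Gamma)J_{k-n}(\Gamma)}{n^2\Omega^2+\alpha^2}.
\label{G}
\end{equation}
The sum printed in Ref.~\cite{RZMG} has no damping in the denominator and runs
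over both signs of $n$. Its modulus is twice that of our $G_2$ at $\alpha=0$.

The sign of $G_2$ can be found by writing it in terms of squares, a method
familiar from the theory of positive Bessel integrals \cite{Gasper}. Averaging
$e^{iF(\tau+r/2)+iF(\tau-r/2)}$ over $\tau$ gives
\[
R(r):=\sum_nJ_{k+n}(\Gamma)J_{k-n}(\Gamma)e^{inr}
=J_{2k}\Big(2\Gamma\cos\frac r2\Big).
\]
The mean of this identity is Neumann's formula,
$J_k(x)^2=\frac2\pi\int_0^xJ_{2k}(2y)(x^2-y^2)^{-1/2}dy$. For $0<r<\pi$ put
$\Gamma_r=\Gamma\cos(r/2)$ and
\[
P(r)=\int_r^\pi R(r')\,dr'
=2\int_0^{\Gamma_r}\frac{J_{2k}(2y)\,dy}{\sqrt{\Gamma^2-y^2}} .
\]
Insert the elementary integral
\[
\frac1{\sqrt{\Gamma^2-y^2}}=\frac{2\Gamma\sin(r/2)}{\pi}\int_y^{\Gamma_r}
\frac{x\,dx}{(\Gamma^2-x^2)\sqrt{(\Gamma_r^2-x^2)(x^2-y^2)}}
\]
and exchange the integrations. Neumann's formula then gives
\begin{equation}
P(r)=2\Gamma\sin\frac r2\int_0^{\Gamma_r}
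\frac{J_k(x)^2\,x\,dx}{(\Gamma^2-x^2)\sqrt{\Gamma_r^2-x^2}}>0 .
\label{P}
\end{equation}
Next let $H(r)=\sum_{n\ne0}e^{inr}/(n^2+a^2)$. Then $0<H(0)\le\pi^2/3$, and
$H'(r)=-\pi\sinh a(\pi-r)/\sinh a\pi$ on $(0,\pi)$, with the limiting value
understood at $a=0$. By Parseval's formula,
$2G_2=(\lambda/\pi)\int_0^\pi RH\,dr$. Integrating by parts and using
$P(0)=\pi G_1^2$, we find
\begin{equation}
2G_2=\lambda\,[H(0)G_1^2-W],\qquad
W=\int_0^\pi P(r)\,\frac{\sinh a(\pi-r)}{\sinh a\pi}\,dr>0 .
\label{sign}
\end{equation}
Thus $G_1$ and $G_2$ never vanish together.

To obtain one threshold for all steps and amplitudes, the remainder must be
compared with $|G_1|+|G_2|$, which can be arbitrarily small. Parts A to C of
the Appendix show that, for $\lambda$ below an absolute constant,
\begin{equation}
B(\Theta)={\rm const}+G_1\sin\Theta+G_2\sin2\Theta
+O\big(\lambda(|G_1|+|G_2|)\big),
\label{unif}
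\end{equation}
with an absolute implied constant. Part B also gives a lower bound for
$|G_1|+|G_2|$. The function $G_1\sin\Theta+G_2\sin2\Theta$ is odd, and its
maximum is at least $(|G_1|+|G_2|)/\sqrt2$. We arrive at the first result.

{\bf Theorem 1.} {\em There are absolute constants $\Omega_0,C,c>0$ such that,
for the sinusoidal drive, all $\Omega\ge\Omega_0$, $\alpha\ge0$,
$\varepsilon>0$ and all integers $k$,
\begin{equation}
\Delta\eta_k=2(1+\delta)\max_\Theta\,[G_1\sin\Theta+G_2\sin2\Theta]>0,
\qquad|\delta|\le C\Omega^{-2}.
\end{equation}
At every positive zero of $J_k$ one has $G_2<0$. For $\Gamma\ge\max(|k|,1)$,
a range that contains all these zeros,
$\Delta\eta_k\ge c\,\Gamma^{-1/2}/(\Gamma\Omega^2+\alpha^2)$.}

We now drop the assumption of high frequency and admit fractional steps. Let
$f$ be any nonconstant real trigonometric polynomial of mean zero. With
$\tau=\Omega t$, $\omega=\alpha\Omega>0$ and the McCumber parameter
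$\beta=\alpha^{-2}$, Eq.~(\ref{pend}) becomes
\begin{equation}
\beta\omega^2\phi''+\omega\phi'+\sin\phi=\eta+f(\tau).
\label{od}
\end{equation}
We fix $f$, $\omega$ and $p/q$, and put $L=2\pi q$. Changing $\beta$ then
amounts to changing only the capacitance.

Averaging Eq.~(\ref{od}) shows that locking requires $|\eta-\omega p/q|\le1$.
At $\beta=0$ the torus $\phi'=v_0:=(\eta+f-\sin\phi)/\omega$ is normally
attracting for the fast dynamics. By Fenichel's theorem \cite{Fenichel} it
persists for small $\beta$ as an invariant torus
\[
\phi'=v=v_0-\beta\omega\,(\partial_\tau+v_0\partial_\phi)v_0+O(\beta^2).
\]
Here $v$ has any prescribed finite smoothness in $(\phi,\tau,\eta,\beta)$, up
to $\beta=0$, and the torus contains every orbit that stays near it for all
time. A locked solution has bounded velocity, and so satisfies
$\phi'-v_0=O(\beta)$ by Eq.~(\ref{od}). It therefore lies on the torus. For
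$\phi(0)=s$, the displacement $\phi(L)-s-2\pi p$ has positive derivative in
$\eta$ and changes sign on $|\eta-\omega p/q|\le2$. It vanishes at a unique
$\eta=B(s,\beta)$, and again $\Delta\eta_{p/q}={\rm osc}_s\,B$.

If $B(s,0)$ is not constant, the step is open for small $\beta$ by continuity.
Suppose instead that $B(s,0)\equiv\eta_0$. This is the case for every
fractional step \cite{Quant} and at every constriction. All solutions
$\phi_0(\tau,s)$ of the overdamped equation at $\eta_0$ are then locked. The
function $\psi=\partial_s\phi_0$ is positive and periodic, and
$(1/\psi)'=\cos\phi_0/(\omega\psi)$. The first variation of the displacement is
$\int_0^L(\eta-\eta_0-\beta\omega^2\phi_0'')\,d\tau/(\omega\psi)$. Two
integrations by parts give
\[
\omega^2\!\int_0^L\frac{\phi_0''}{\psi}\,d\tau
=-\omega\!\int_0^L\frac{(\sin\phi_0)'}{\psi}\,d\tau
=\frac12\int_0^L\frac{\sin2\phi_0}{\psi}\,d\tau .
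\]
Therefore
\begin{equation}
B(s,\beta)=\eta_0+\beta M(s)+O(\beta^2),\qquad
M(s)=\frac{\int_0^L\psi^{-1}\sin2\phi_0\,d\tau}{2\int_0^L\psi^{-1}d\tau}.
\label{M}
\end{equation}
To first order the capacitance acts as a $\pi$-periodic term in the current,
whatever the frequency. It remains to show that $M$ cannot be constant.

Put $\mu=(\eta_0+f)/\omega$ and $z=e^{is}$. The overdamped equation is a
Riccati equation for $e^{i\phi_0}$. Thus $e^{i\phi_0}=y/\hat y$, where
\[
y'=\frac{i\mu}2y+\frac{\hat y}{2\omega},\qquad
\hat y'=\frac y{2\omega}-\frac{i\mu}2\hat y,\qquad y(0)=z,\quad\hat y(0)=1 .
\]
For real $\tau$ we have $y=zy_1+y_2$ and $\hat y=z\bar y_2+\bar y_1$, with
$|y_1|^2-|y_2|^2=1$. It follows that $z/\psi=y\hat y$. If $M$ is constant, then
on $|z|=1$
\[
\int_0^L\frac{y^3}{\hat y}\,d\tau-\int_0^L\frac{\hat y^3}{y}\,d\tau
=4iM\int_0^Ly\hat y\,d\tau .
\]
The right side is a quadratic polynomial in $z$. The first integral is
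holomorphic for $|z|\le1$. The second is holomorphic for $|z|\ge1$ and is
$O(z^2)$ at infinity. By Liouville's theorem the second is a quadratic
polynomial too. Now $\hat y^3/y$ differs from $y_1^{-3}/y$ by a quadratic
polynomial in $z$, so three differentiations give
\begin{equation}
Q(z):=\int_0^L(zy_1+y_2)^{-4}\,d\tau=0\qquad(|z|>1).
\label{Q}
\end{equation}
The functions $y_1,y_2$ are independent solutions of
\begin{equation}
y''+Vy=0,\qquad V=\frac{\mu^2}4-\frac{i\mu'}2-\frac1{4\omega^2}.
\label{Hill}
\end{equation}
Their ratio $b=-y_2/y_1$ has period $L$, because the return map is the
identity, and $|b|<1$ on the real axis. If $f$ has degree $d$, then $V$
contains both frequencies $\pm2d$. The following statement, proved in part D of
the Appendix, therefore excludes Eq.~(\ref{Q}).

{\bf Proposition.} {\em Let $V$ be a trigonometric polynomial that contains both
positive and negative frequencies. Let $y_1,y_2$ be independent solutions of
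$y''+Vy=0$, and suppose that $b=-y_2/y_1$ has a period $L>0$. Then
$\int_0^L(zy_1+y_2)^{-4}d\tau$ does not vanish identically on any disc disjoint
from $b({\Bbb R})$.}

This proves the second result.

{\bf Theorem 2.} {\em For every nonconstant real trigonometric polynomial $f$,
every $\omega>0$ and every $p/q$, one has $\Delta\eta_{p/q}>0$ for all
sufficiently small $\beta>0$. If the step is closed at $\beta=0$, then}
\begin{equation}
\Delta\eta_{p/q}=\beta\,{\rm osc}\,M+O(\beta^2),\qquad{\rm osc}\,M>0 .
\end{equation}

Analytic continuation in $\beta$, carried out in part E, extends this to
underdamped junctions.

{\bf Theorem 3.} {\em For the same $f$, $\omega$ and $p/q$, each bounded
interval contains only finitely many $\beta>0$ with $\Delta\eta_{p/q}=0$. Hence,
outside a countable set of $\beta$, all rational steps have positive width.}

The steps of Theorems 1 and 2 are stable ones. For $\alpha>0$, almost every
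$\eta$ in such a step admits an asymptotically stable locked solution (part F).
In particular, at high frequency no drive amplitude suppresses an integer step
completely, and the exact constrictions of the overdamped model all disappear
under an arbitrarily small capacitance. We have not computed $\Omega_0$, and the
admissible range of $\beta$ in Theorem 2 depends on the drive and on the step.
We also have not decided whether the exceptional set in Theorem 3 is always
empty.

\begin{center}
{\bf\large Appendix}
\end{center}

{\em A. Scales and Bessel bounds.} In parts A to C, all constants $c,C$ are
absolute and $\|\cdot\|$ is the supremum norm. Put
\[
D=|\Gamma^2-k^2|^{1/2},\qquad\kappa=(1+D+k^{2/3})^{-1/2},\qquad
\nu=\min(\kappa,1/a).
\]
For $\Gamma<k$ put also $\cosh y_0=k/\Gamma$, $y_0>0$, and $N=ky_0-D$. We need
\begin{eqnarray}
J_k(\Gamma)^2+\Gamma^2\kappa^4J_k'(\Gamma)^2&\ge&c\kappa^2
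\qquad(\Gamma\ge\max(k,1)),\label{b1}\\
J_k(\Gamma)&\ge&c\kappa e^{-N}\qquad(0<\Gamma<k).\label{b2}
\end{eqnarray}
Both follow from Olver's uniform approximation \cite{Olver}. Define $\xi$, with
the sign of $k-\Gamma$, by
$\frac23|\xi|^{3/2}=|\int_k^\Gamma|x^2-k^2|^{1/2}dx/x|$; this integral equals
$N$ for $\Gamma<k$. With $A=(4|\xi|/D^2)^{1/4}$, the approximation reads
\[
J_k(\Gamma)\simeq A\,{\rm Ai}(\xi),\qquad
J_k'(\Gamma)\simeq-\frac2{\Gamma A}{\rm Ai}'(\xi).
\]
The errors are $o(1)$ relative to the envelopes of the Airy functions as
$k\to\infty$, uniformly in $\Gamma>0$. Since $A(1+|\xi|)^{-1/4}$ is comparable
to $\kappa$, the Airy asymptotics give (\ref{b1}) and (\ref{b2}) for large $k$.
For each of the remaining $k$, use the behavior of $J_k$ at $0$ and $\infty$,
its positivity on $(0,k]$, and the simplicity of its positive zeros.

We also need the kernel of $K$. We have
$Kw(\tau)=\int_0^{2\pi}{\cal K}(r)w(\tau-r)\,dr$, where ${\cal K}$ has mean zero
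and
\[
-{\cal K}'(r)=\ell(r):=\frac{e^{-ar}}{1-e^{-2\pi a}}-\frac1{2\pi a}.
\]
On $[0,2\pi]$ the function $\ell$ has mean zero, decreases by exactly $1$, and
satisfies $\int|\ell|\le2/a$. Both ${\cal K}$ and $\ell$ are entire in $r$. They
are bounded on $0\le{\rm Re}\,r\le2\pi$, $|{\rm Im}\,r|\le2$, uniformly in
$a\ge0$.

{\em B. Proof of Eq.~(\ref{unif}) for $\Gamma\ge k$.} Let $[w]$ be the supremum
of $|\int w\,d\tau|$ over intervals of length at most $2\pi$. We first show that
$[e^{iF}]\le C\kappa$. Van der Corput's lemma bounds $\int e^{iF}$ by
$Cm^{-1/j}$ on an interval where $|F^{(j)}|\ge m$, provided that $F'$ is
monotone when $j=1$. As $F''^2+F'''^2=\Gamma^2$, we get
$[e^{iF}]\le C\min(1,\Gamma^{-1/3})$. This suffices if $D\le\Gamma^{2/3}$.
Otherwise split the period into boundedly many intervals. Those with
$|F''|\ge D/2$ contribute $CD^{-1/2}$. On the others
$\Gamma^2\cos^2\tau\ge k^2+3D^2/4$, so $|F'|\ge3D^2/(8\Gamma)$, and they
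contribute $C\Gamma/D^2\le CD^{-1/2}$. This proves the bound.

Integration by parts and the properties of $\ell$ now give
\begin{equation}
[e^{\pm i\chi}w]\le C\kappa\|w\|_{C^1},\qquad
\|Kw\|_{C^1}\le C\min([w],\|w\|/a).
\label{est}
\end{equation}
The second bound also holds for the transpose $K^T$. From Eq.~(\ref{LS}) we
first get $\|u\|_{C^1}\le C\lambda\le1$. Applying (\ref{est}) to $e^{iu}$
improves this to $\|u\|_{C^1}\le C\lambda\nu$. Likewise $w_0=K^T\cos\chi$
satisfies $\|w_0\|_{C^1}\le C\nu$. The difference between $B$ and the left side
of Eq.~(\ref{two}) is exactly
\begin{equation}
{\rm Im}\langle e^{i\chi}(e^{iu}-1-iu)\rangle
+\lambda\,{\rm Im}\langle e^{i\chi}w_0(e^{iu}-1)\rangle
=O(\lambda^2\kappa\nu^2).
\label{rem}
\end{equation}
If $k=0$ and $\Gamma<1$, then $G_1>3/4$ and Eq.~(\ref{unif}) follows.

Let then $\Gamma\ge\max(k,1)$. We claim that $W\ge c\kappa\nu^2$. Put
$x=\Gamma(1-\kappa^2\sigma)$ for $0\le\sigma\le1/2$, and $j(\sigma)=J_k(x)$.
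Bessel's equation becomes
\[
j''-\frac{\Gamma\kappa^2}{x}j'
+\frac{\Gamma^2\kappa^4(x^2-k^2)}{x^2}\,j=0 .
\]
Its coefficients are bounded by $2$ and $8$, because $x\ge\Gamma/2$,
$D\kappa^2\le1$ and $\Gamma\kappa^3\le1$. For such equations the $L^2$ norm of
a solution on $[1/4,1/2]$ is comparable to the size of its initial data. Hence
(\ref{b1}) gives $\int_{1/4}^{1/2}j^2d\sigma\ge c\kappa^2$.

For $r\le\kappa$ we have $\Gamma-\Gamma_r\le\Gamma\kappa^2/8$, so the range
$1/4\le\sigma\le1/2$ lies inside the integral (\ref{P}). On this range
$\Gamma_r^2-x^2\le\Gamma^2-x^2\le\Gamma^2\kappa^2$. Consequently
\[
P(r)\ge c\,\frac{\Gamma r\cdot\Gamma}{(\Gamma\kappa)^3}\cdot
\Gamma\kappa^2\cdot\kappa^2=c\kappa r .
\]
The weight in Eq.~(\ref{sign}) is at least $e^{-ar}(1-r/\pi)$. Integration over
$0\le r\le\nu$ proves the claim. Since $|G_1|\le1$, Eq.~(\ref{sign}) now yields
\begin{equation}
|G_1|+|G_2|\ge\lambda W/4\ge c\lambda\kappa\nu^2 .
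\end{equation}
Together with (\ref{rem}) this proves Eq.~(\ref{unif}). The lower bound in
Theorem 1 follows from $\kappa^{-2}\le3\Gamma$ and
$\lambda\nu^2\ge(\Omega^2\kappa^{-2}+\alpha^2)^{-1}$.

{\em C. Proof of Eq.~(\ref{unif}) for $\Gamma<k$.} Here $G_1$ can be
exponentially small, so we move to a complex contour. For $\tau=x+iy$,
\[
{\rm Im}\,F=ky-\Gamma\cos x\sinh y .
\]
This is increasing in $y$ on $[0,y_0]$, from $0$ to $N+D(1-\cos x)$. Thus
${\rm Im}\,F=N$ defines an even periodic graph ${\cal C}$ through the saddle
$iy_0$. Its height decreases on $0\le x\le\pi$. At $x=\pi$ we have
$ky=N-\Gamma\sinh y\ge ky_0-2D$. Writing $\sigma=\tau-iy_0=x+iY$, we therefore
have $-\min(y_0,2D/k)\le Y\le0$ on ${\cal C}$. In particular $|Y|\le2$, one
period of ${\cal C}$ has bounded length, and for $|x|\le\pi$ the arc length from
the saddle is comparable to $|\sigma|$.

We have
\[
F'=2\Gamma\sin\frac\sigma2\,\sin\Big(\frac\sigma2+iy_0\Big),\qquad
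F''=k\sin\sigma+iD\cos\sigma .
\]
Since $y_0+Y/2\ge\max(y_0/2,y_0-1)$, it follows for $|x|\le\pi$ that
\[
\Gamma^2\Big|\sin\Big(\frac\sigma2+iy_0\Big)\Big|^2
=\Gamma^2\sin^2\frac x2+\Gamma^2\sinh^2\Big(y_0+\frac Y2\Big)
\ge c(\Gamma^2x^2+D^2)\ge c'(D+k|\sigma|)^2 .
\]
The last step uses $k^2=\Gamma^2+D^2$ and $k|Y|\le2D$. Hence
$|F'|\ge c|\sigma|(D+k|\sigma|)$ and $|F''|\le C(D+k|\sigma|)$.

Take ${\rm Im}\,\Theta=-N$, so that $\chi$ is real on ${\cal C}$. Estimate
$\int e^{\pm i\chi}d\tau$ by the length where $|\sigma|\le\kappa$, and integrate
by parts elsewhere. On any arc of at most one period this gives
\[
\Big|\int e^{\pm i\chi}d\tau\Big|
\le C\kappa+\frac{C}{\kappa(D+k\kappa)}\le C'\kappa .
\]
Define $K$ and $\langle\cdot\rangle$ by integration along ${\cal C}$. The kernel
bounds of part A give $\|Kw\|\le C\|w\|$ and $\|K\sin\chi\|\le C\kappa$. For
complex $|\lambda|\le\lambda_0$, with $\lambda_0$ absolute, Eq.~(\ref{LS}) on
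${\cal C}$ is thus a contraction in the unit ball. Its solution is holomorphic
in $\lambda$ and obeys $\|u\|\le C|\lambda|\kappa$. Hence
$|B-\langle\sin\chi\rangle|\le C|\lambda|\kappa$.

The same contraction works on the real axis for real $\Theta$. Expand
$u=\sum\lambda^nu_n$ and $B=\sum\lambda^nB_n$. By induction, $u_n$ is entire and
periodic in $\tau$, and $u_n$ and $B_n$ are trigonometric polynomials in
$\Theta$. By Cauchy's theorem the two contours give the same $u_n$ and $B_n$.
Thus $|B_n|\le C\kappa\lambda_0^{-n}$ for $n\ge1$ on ${\rm Im}\,\Theta=-N$, and
by reality also on ${\rm Im}\,\Theta=N$. On the real axis it follows that
${\rm osc}\,B_n\le C\kappa e^{-N}\lambda_0^{-n}$. Here we use the maximum
principle if $N\le1$, and the decay of Fourier coefficients if $N>1$. For
$0<\lambda\le\lambda_0/2$, both $|G_2|$ and ${\rm osc}(B-G_1\sin\Theta)$ are
therefore at most $C\lambda\kappa e^{-N}$. By (\ref{b2}) this is at most
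$C'\lambda G_1$, which proves Eq.~(\ref{unif}).

{\em D. Proof of the Proposition.} We turn the vanishing of $Q$ into a linear
relation among the inverse branches of $b$, as is done for algebraic functions
in the polynomial moment problem \cite{PRY}. Here there are infinitely many
branches, and we show that no such relation exists.

The meromorphic function $b$ is locally injective, and its Schwarzian
derivative is $2V$. Its periods are therefore periods of $V$, and form a
discrete subgroup of ${\Bbb R}$. Since $y_1^2b'$ is constant,
$(zy_1+y_2)^4=y_1^4(z-b)^4$ has every period of $b$. So we may take $L$ minimal
and regard $b$ as a function on the cylinder $X={\Bbb C}/L{\Bbb Z}$.

{\em Step 1: the covering.} By hypothesis $V$ grows exponentially at both ends
of $X$. We use the classical asymptotic integration of $y''+Vy=0$ \cite{Nev}.
Each end is covered by finitely many vertical half-strips, on which there are
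solutions $V^{-1/4}e^{\pm i\int\sqrt V}(1+o(1))$. On the $l$th half-strip this
means that $b=T_l(e^{2iZ_l})$. Here $T_l$ is a M\"obius map, and
$Z_l=\int\sqrt V\,d\tau+o(1)$ is a conformal coordinate whose range is
asymptotic to the sector $|\arg Z_l|<3\pi/4$.

Let $\Sigma$ be the finite set consisting of $\infty$ and all $T_l(0)$,
$T_l(\infty)$. For $z\notin\Sigma$, the solutions of $b(\tau)=z$ near the ends
are
\begin{equation}
Z_l=\frac1{2i}\log T_l^{-1}(z)+\pi n,\qquad n\ {\rm large}.
\label{chain}
\end{equation}
When $z$ follows a path avoiding $\Sigma$, these points move a bounded distance
in $Z_l$. No lift of the path escapes to an end, so $b$ is a covering over the
complement of $\Sigma$.

Fix $z_0\notin\Sigma$ in the given disc. The fiber $\Phi=b^{-1}(z_0)\subset X$
accumulates at both ends. The monodromy group ${\cal G}$ acts transitively on
it, because $X\setminus b^{-1}(\Sigma)$ is connected. By Eq.~(\ref{chain}), a
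loop shifts all large $n$ by the winding number of $T_l^{-1}(z)$ about $0$.
Consequently every commutator in ${\cal G}$ moves only finitely many points.

For $j\in\Phi$ let $\tau_j(z)$ be the corresponding inverse branch, and put
\[
\rho_j(z)=V'(\tau_j(z))\,\tau_j'(z)^2 .
\]
For $i,j\in\Phi$ let $h=\tau_j\circ b$, regarded as a ${\Bbb C}$-valued germ at
a lift of $i$. It satisfies $b\circ h=b$.

{\em Step 2: if $h$ extends to an entire function, then $i=j$.} The complement
of the infinite discrete set $b^{-1}(z_0)\subset{\Bbb C}$ is mapped into itself
by $h$. By Montel's theorem the Julia set of $h$ lies in this discrete set. The
Julia set of a nonaffine entire function is nonempty and perfect
\cite{Berg}, so $h$ is affine. At a fixed point, differentiating $b\circ h=b$
gives $h'=1$. Hence $h$ is a translation by a period of $b$, and $i=j$.

{\em Step 3: if $\rho_i\equiv\rho_j$, then $i=j$.} In this case
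$V'(h)h'^2=V'$. So $h$ preserves the length element $|V'|^{1/2}|d\tau|$, which
defines a complete metric on ${\Bbb C}$. If $h$ continues along a half-open
segment, the image has finite length and thus has a limit. Since $b$ is locally
invertible at that limit, $h$ continues past the endpoint. It therefore
continues along all rays and is entire. Step 2 applies.

{\em Step 4: the stabilizer ${\cal G}_i$ has no finite orbit other than
$\{i\}$.} Suppose that the orbit of $j$ is finite. Then $h$, taken modulo $L$,
continues to a finitely valued function on ${\Bbb C}\setminus b^{-1}(\Sigma)$.
Near a puncture $\tau_*$, each branch is a holomorphic map $\tilde h(\zeta)$ from
a punctured disc to $X\cong{\Bbb C}^*$, where $\tau=\tau_*+\zeta^n$ and
$b(\tilde h(\zeta))=b(\tau_*+\zeta^n)$. For small $\zeta$ this map omits the
preimage of a neighborhood of $z_0$. Hence it has no essential singularity. It
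does not tend to an end either, since its image would then contain points of
$\Phi$. So it has a limit in $X$, and by local invertibility of $b$ the branch
is holomorphic in $\tau$ at $\tau_*$. The finitely valued function is thus
unramified over ${\Bbb C}$, and $h$ is entire. By Step 2, $i=j$.

{\em Step 5: the $\rho_j$ are linearly independent.} The group ${\cal G}$ is not
abelian. Otherwise ${\cal G}_i$ would act trivially, contrary to Step 4. By
Step 1 it therefore contains an element $\sigma\ne1$ with finite support $T$.

Suppose that $\sum_{j\in S}c_j\rho_j=0$, with $S$ finite and nonempty and all
$c_j\ne0$. Choose $i\in S$, and conjugate $\sigma$ so that $i\in T$. We use
P.~M.~Neumann's separation lemma \cite{Neumann}: if all orbits of a group are
infinite, any finite set can be moved off any other. By Step 4 it applies to
${\cal G}_i$ acting on $\Phi\setminus\{i\}$. It gives $g\in{\cal G}_i$ with
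$gT\cap S=\{i\}$. The element $\sigma_1=g\sigma g^{-1}$ then moves $i$ and fixes
the rest of $S$. Continue the relation along $\sigma_1$ and subtract. We get
$c_i(\rho_i-\rho_{\sigma_1i})=0$, contrary to Step 3.

{\em Step 6: conclusion.} Near a zero $\tau_j$ of $y=zy_1+y_2$, with
$x=\tau-\tau_j$,
\[
y=y'(\tau_j)\,[x-V(\tau_j)x^3/6-V'(\tau_j)x^4/12+\cdots].
\]
The residue of $y^{-4}$ is $V'(\tau_j)/[3y'(\tau_j)^4]$. As $y'=-y_1b'$ at
$\tau_j$, this equals $c_0\rho_j$, where $c_0=1/[3(y_1^2b')^2]$ is a nonzero
constant.

Let $U\subset\Phi$ consist of the points above the real axis. By transitivity
there is $g\in{\cal G}$ with $gU\ne U$. Only finitely many lifts of a loop
representing $g$ meet the real axis, so $gU$ and $U$ differ by a finite set.
Continue $Q$ along this loop, deforming the contour ahead of the moving poles.
By the residue theorem the continuation is
\[
Q+2\pi ic_0\Big(\sum_{j\in gU\setminus U}\rho_j
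-\sum_{j\in U\setminus gU}\rho_j\Big).
\]
If $Q\equiv0$ near $z_0$, this vanishes too, which contradicts Step 5.

{\em E. Proof of Theorem 3.} Call a locked solution of Eq.~(\ref{od})
{\em regular} if its variational equation has a positive $L$-periodic solution
$\psi$. Near a regular solution, all locked solutions form an analytic family
parametrized by $s=\phi(0)$ and $\beta$, with $\eta=B(s,\beta)$. To see this,
let $\psi Y$ be a periodic solution of the equation linearized in $(\phi,\eta)$,
with $Y(0)=0$. Then
\[
\beta\omega^2(\psi^2Y')'+\omega\psi^2Y'=\psi\,\delta\eta .
\]
Evaluating at the maximum and minimum of $Y$ gives $\delta\eta=0$, and
periodicity then gives $Y=0$. So the implicit function theorem applies. Call
$\beta>0$ {\em flat} if one of these local functions $B(\cdot,\beta)$ is
constant.

We first show that $\Delta\eta_{p/q}=0$ implies flatness. The link between
collapse and ordered families of solutions is known \cite{OT}, and we give the
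argument in the form needed. Write the locking problem as in Eq.~(\ref{LS}),
with period $L$ and with $F$ the linear response to $f$ of mean slope $p/q$. The
fixed-point map is compact and has bounded range. By Browder's continuation
theorem \cite{Browder}, for any $\Theta_1>0$ there is a connected set of fixed
points joining $\Theta=0$ to $\Theta=\Theta_1$. If the width is zero, $\eta$ is
constant on this set.

The corresponding initial data lie in the fixed-point set of an analytic planar
map, and the components of such a set are arcwise connected. For large
$\Theta_1$ we thus obtain an embedded arc of locked solutions whose endpoints
are strictly ordered. The difference of two distinct solutions has only simple
zeros. Their number per period is therefore constant on the connected set of
ordered pairs of distinct arc parameters. It is zero for the endpoints, so all
solutions on the arc are strictly ordered. Normalized differences converge,
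along a subsequence, to a nonzero periodic solution $\psi\ge0$ of the
variational equation. It is positive, since any zero would be double. The arc
lies locally in the analytic family, so $B(\cdot,\beta)$ is constant and $\beta$
is flat.

Next let distinct flat values $\beta_n$ tend to $\beta_*>0$. For locked
solutions, $\eta$ and $\phi'$ are uniformly bounded by Eq.~(\ref{od}). Along a
subsequence the regular solutions converge modulo $2\pi$, and so do the
normalized $\psi_n$. The limit is regular, by the same double-zero argument. In
its local family, $\partial_sB(\cdot,\beta_n)\equiv0$ for infinitely many $n$.
By analyticity $\partial_sB\equiv0$. Then $\partial_s\phi$ is a positive
periodic solution of the variational equation throughout a smaller
neighborhood, so all $\beta$ near $\beta_*$ are flat. The accumulation points
of the flat values thus form an open and closed subset of $(0,\infty)$.

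Finally, small $\beta$ are not flat. Either $B(s,0)$ or $M(s)$ is a nonconstant
analytic function on the circle. In the first case $B(\cdot,\beta)$ converges to
it in any fixed $C^r$ norm as $\beta\to0$, and in the second case
$(B-\eta_0)/\beta$ does. Hence $B(\cdot,\beta)$ has no interval of constancy for
small $\beta>0$. The set of accumulation points is therefore empty, and the
flat values stay away from $0$. This proves Theorem 3.

{\em F. Stability.} Let $\alpha>0$, and let $\psi$ be the derivative of the
family of locked solutions with respect to its parameter, $\Theta$ or $s$. In
Theorem 1, $\psi=1+O(\lambda)>0$. In Theorem 2, $\psi$ is periodic, $\psi(0)=1$,
and $\psi'=v_\phi\psi+v_\eta B'$. If $B'\ne0$, all its zeros would be crossed
in the same direction, so again $\psi>0$. In both cases
$\psi''+a\psi'+\lambda\psi\cos\phi=\lambda B'$.

Take a point of the family with $B'>0$. Nonreal Floquet multipliers have
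modulus $e^{-aL/2}<1$. In both regimes we may assume
$q^2(4-\alpha^2)<\Omega^2$. By Sturm comparison, the zeros of a solution of the
variational equation are then more than $L$ apart. So a Floquet solution with a
real multiplier has no zeros, and we can write it as $\psi Y$ with $Y>0$. It
satisfies
\[
(e^{a\tau}\psi^2Y')'=-\lambda B'e^{a\tau}\psi Y<0 .
\]
If the multiplier were at least $1$, then $e^{a\tau}\psi^2Y'\to0$ as
$\tau\to-\infty$. This would give $Y'<0$, contradicting $Y(\tau+L)\ge Y(\tau)$.
Hence the locked solution is asymptotically stable. By Sard's theorem, almost
every value of the periodic function $B$ is taken at a point with $B'>0$.

\end{document}
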